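\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mcal}{\mathcal}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\D}{\,\mathrm{d}}

\title[Cyclotomic zeros and spectrality]{Cyclotomic Zeros and the Spectrality of Infinite Convolutions and Random Convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

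\begin{document}

\begin{abstract}
Li, Miao and Wang proved that an infinite convolution of admissible pairs is spectral if its rescaled tails have a weak limit point $\nu$ with empty integral periodic zero set.
We determine, in every dimension, exactly which limit points $\nu$ force spectrality: they are those whose integral periodic zero set does not contain all generators of a cyclic group of prime power order.
We then decide the spectrality of every random convolution generated by finitely many admissible pairs on the line.
The singular ones are all spectral, and an absolutely continuous one is spectral if and only if finitely many explicit divisibility relations hold.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral measures and infinite convolutions}
Let $\mcal P(\R^d)$ be the set of Borel probability measures on $\R^d$.
We call $\mu\in\mcal P(\R^d)$ a \emph{spectral measure}, with \emph{spectrum} $\Lambda\subset\R^d$, if the functions $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$, $\lambda\in\Lambda$, form an orthonormal basis of $L^2(\mu)$.
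The notion goes back to Fuglede's work on domains \cite{Fuglede}, and the first singular continuous example is due to Jorgensen and Pedersen \cite{JP}.

Many singular examples are assembled from finite ones.
Write $\delta_A$ for the uniform probability measure on a finite set $A$.
Let $R$ be a nonsingular $d\times d$ integer matrix and let $B\subset\Z^d$ be finite with $\#B\ge2$.
Then $(R,B)$ is an \emph{admissible pair} if $\delta_{R^{-1}B}$ has a spectrum $L\subset\Z^d$, and we call such an $L$ a spectrum of $(R,B)$.
A sequence $\{(R_k,B_k)\}_{k=1}^\infty$ of admissible pairs generates the \emph{infinite convolution}
\begin{equation}\label{eq:mu}
\mu=\delta_{R_1^{-1}B_1}*\delta_{(R_2R_1)^{-1}B_2}*\delta_{(R_3R_2R_1)^{-1}B_3}*\cdots .
\end{equation}
Whenever we use this term we assume, as in \cite{LiWang}, that \eqref{eq:mu} converges weakly and that
\begin{equation}\label{eq:contract}
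\lim_{k\to\infty}\|(R_k\cdots R_1)^{-1}\|=0 .
\end{equation}
On the line \eqref{eq:contract} is automatic, and we write $N_k$ for $R_k$.

Strichartz \cite{Strichartz} began the study of the spectrality of \eqref{eq:mu}.
Constant sequences always give spectral measures, by {\L}aba and Wang \cite{LabaWang} for $d=1$ and by Dutkay, Haussermann and Lai \cite{DHL} in general, but two different pairs can already give a non-spectral measure \cite{DL17}.
The known criteria involve the \emph{tails}
$$\nu_{>n}=\delta_{R_{n+1}^{-1}B_{n+1}}*\delta_{(R_{n+2}R_{n+1})^{-1}B_{n+2}}*\cdots,\qquad n\ge0,$$
and the \emph{integral periodic zero set}
$$\mcal Z(\nu)=\{\xi\in\R^d:\wh\nu(\xi+k)=0\text{ for all }k\in\Z^d\}.$$
Call $\nu\in\mcal P(\R^d)$ a \emph{tail limit} if it is the weak limit of a subsequence of $\{\nu_{>n}\}$.
Building on the equi-positivity method of An, Fu and Lai \cite{AFL}, Li, Miao and Wang \cite[Theorem 1.1]{LMW} proved for $d=1$ that $\mu$ has an integer spectrum if some tail limit $\nu$ satisfies $\mcal Z(\nu)=\emptyset$.
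Li and Wang \cite{LiWang} extended this to $\R^d$.
Recently Dong, Lu, Yan and Yang \cite{DLYY} gave a criterion that goes beyond equi-positivity; it requires estimates of the Fourier transforms of the tails along a chosen sequence of finite spectra.
This leaves the following question.
\begin{quote}
\textbf{Question 1}: \emph{Which measures $\nu$ have the property that every infinite convolution with tail limit $\nu$ is spectral?}
\end{quote}

The main application in \cite{LMW} concerns finitely many admissible pairs $\{(N_j,B_j)\}_{j=1}^m$ on the line.
Each $\omega\in\Omega=\{1,\dots,m\}^\N$ gives a \emph{random convolution} $\mu_\omega$, generated by $\{(N_{\omega_k},B_{\omega_k})\}_{k=1}^\infty$.
It is spectral for almost every $\omega$ with respect to any Bernoulli measure \cite[Theorem 1.5]{LMW}, and for every $\omega$ if $\gcd(B_j-B_j)=1$ for all $j$ \cite{LMW2}.
The non-spectral $\mu_\omega$ have been identified for certain families of arithmetic progressions, see \cite[Theorem 1.6]{LMW} and Wu and Xiao \cite{WuXiao}.
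\begin{quote}
\textbf{Question 2}: \emph{For an arbitrary finite family of admissible pairs, which $\mu_\omega$ are spectral?}
\end{quote}
In this paper we answer both questions completely.

\subsection{Main results}
For $\nu\in\mcal P(\R^d)$, let $\Pi(\nu)$ be the set of primes $p$ for which there are $a\ge1$ and $\xi\in p^{-a}\Z^d$ such that
$$j\xi\in\mcal Z(\nu)\quad\text{for all integers $j$ with }p\nmid j .$$
On the line, $p\in\Pi(\nu)$ means that $\mcal Z(\nu)$ contains every reduced fraction with denominator $p^a$, for some $a\ge1$.
Our first theorem says that no other integral periodic zeros matter.

\begin{theorem}\label{thm:main}
Let $\mu$ be an infinite convolution on $\R^d$.
If $\Pi(\nu)=\emptyset$ for some tail limit $\nu$, then $\mu$ has a spectrum in $\Z^d$.
More generally, this conclusion holds if tail limits exist and no prime belongs to $\Pi(\nu)$ for every tail limit $\nu$.
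\end{theorem}

Thus it is enough that $\mcal Z(\nu)$ has no rational point.
On the line it is enough that $1/q\notin\mcal Z(\nu)$ for every prime power $q$.
The next theorem shows that the hypothesis cannot be weakened.
Here $\rho$ is the L\'evy--Prokhorov metric, which metrizes weak convergence.

\begin{theorem}\label{thm:sharp}
Let $p$ be a prime and let $\tau_1,\tau_2,\ldots\in\mcal P(\R^d)$ satisfy $p\in\Pi(\tau_n)$ for all $n$.
Then there is a compactly supported infinite convolution which is not spectral and satisfies $\rho(\nu_{>n},\tau_n)\to0$.
\end{theorem}

The answer to Question 1 is the case $\Phi=\{\nu\}$ of the following consequence.

\begin{corollary}\label{cor:iff}
For a nonempty set $\Phi\subset\mcal P(\R^d)$ the following are equivalent.

{\rm(i)} Every infinite convolution having all members of $\Phi$ as tail limits has a spectrum in $\Z^d$.

{\rm(ii)} Every such infinite convolution is spectral.

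{\rm(iii)} $\bigcap_{\nu\in\Phi}\Pi(\nu)=\emptyset$.
\end{corollary}

These results say all that tail limits can guarantee about spectrality.
They do not give a necessary condition for an individual measure: the pair $(2,\{0,3\})$ generates a spectral measure whose only tail limit has $\Pi(\nu)=\{3\}$.
On the line we obtain a necessary and sufficient condition under the assumption
\begin{equation}\label{eq:bounded}
\sup_k\#B_k<\infty\qquad\text{and}\qquad\sup_k\max_{b\in B_k}|b/N_k|<\infty .
\end{equation}
Put $g_k=\gcd(B_k-B_k)$, and note that $\#B_k\le|N_k|$ for every admissible pair.

\begin{theorem}\label{thm:line}
Let $\mu$ be generated by admissible pairs $\{(N_k,B_k)\}_{k=1}^\infty$ on $\R$ satisfying \eqref{eq:bounded}.

{\rm(i)} If $\#B_k<|N_k|$ for infinitely many $k$, then $\mu$ is singular and has a spectrum in $\Z$.

{\rm(ii)} Otherwise $\mu$ is absolutely continuous.
Let $g$ be the largest integer dividing all but finitely many $g_k$, and take any $n\ge1$ such that $\#B_k=|N_k|$ and $g\mid g_k$ for all $k>n$.
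Then $\mu$ is spectral if and only if
\begin{equation}\label{eq:div}
g\mid g_kN_{k+1}N_{k+2}\cdots N_n\qquad\text{for }1\le k\le n ,
\end{equation}
where an empty product is $1$. In that case $\mu$ has a spectrum in $g^{-1}\Z$.
\end{theorem}

Neither half of \eqref{eq:bounded} can be omitted, see Example \ref{ex:sharp}.
When a tail is the uniform measure on an interval, the criterion in (ii) also follows from a recent theorem of Zhou \cite{Zhou}.
Since \eqref{eq:bounded} holds for finite families, Theorem \ref{thm:line} answers Question 2.

\begin{corollary}\label{cor:random}
Let $\{(N_j,B_j)\}_{j=1}^m$ be admissible pairs on $\R$ and let $g_j=\gcd(B_j-B_j)$.

{\rm(i)} Given $\omega\in\Omega$, let $I$ be the set of symbols occurring infinitely often in $\omega$, let $g=\gcd\{g_j:j\in I\}$, and take $n\ge1$ with $\omega_k\in I$ for all $k>n$.
Then $\mu_\omega$ fails to be spectral if and only if $\#B_j=|N_j|$ for all $j\in I$ and $g\nmid g_{\omega_k}N_{\omega_{k+1}}\cdots N_{\omega_n}$ for some $k\le n$.
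In particular, every singular $\mu_\omega$ is spectral.

{\rm(ii)} All $\mu_\omega$, $\omega\in\Omega$, are spectral if and only if $g_j\mid g_i$ for all $i,j$ with $\#B_j=|N_j|$.
\end{corollary}

Condition \eqref{eq:div} is automatic if every digit set that occurs does so infinitely often.
So Theorem \ref{thm:line} contains \cite[Theorem 1.5]{LMW}, including the version with arbitrary powers of the $N_j$, and it also contains \cite[Theorem 1.6]{LMW}.

The proof of Theorem \ref{thm:main} attaches to the sequence of pairs an integer $K$, its multiplicity, which counts how many times the distant tails overlap modulo $\Z^d$.
If $K>1$, every tail limit is built from $K$-point sets that tile $\Z^d$ with a common complement, and these tilings produce zeros of prime power order.
If $K=1$, we construct a spectrum by averaging over translates of finite spectra.

Section \ref{sec:pre} contains preliminaries.
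We introduce the multiplicity in Section \ref{sec:mult} and relate it to the integral periodic zero set in Section \ref{sec:zero}.
Theorems \ref{thm:main}, \ref{thm:sharp} and \ref{thm:line} are proved in Sections \ref{sec:spec}, \ref{sec:nonspec} and \ref{sec:random}, and Section \ref{sec:ex} gives examples.

\section{Definitions and preliminaries}\label{sec:pre}

We write $\T^d=\R^d/\Z^d$, $\wh\mu(\xi)=\int e^{-2\pi i\xi\cdot x}\D\mu(x)$, and $M_B=\wh{\delta_B}$ for finite $B\subset\Z^d$.
Weak convergence in $\mcal P(\R^d)$ implies locally uniform convergence of Fourier transforms.
We use the following standard test, see \cite{JP,LMW2,LiWang}.

\begin{theorem}\label{thm:Q}
A countable set $\Lambda$ is a spectrum of $\mu\in\mcal P(\R^d)$ if and only if $\sum_{\lambda\in\Lambda}|\wh\mu(\xi+\lambda)|^2=1$ for all $\xi\in\R^d$.
\end{theorem}

For a sequence of admissible pairs and $0\le n<m$, put
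$$R_{n,m}=R_m\cdots R_{n+1},\qquad B_{n,m}=B_m+R_mB_{m-1}+\dots+R_m\cdots R_{n+2}B_{n+1},$$
and let $\mu_m=\delta_{R_{0,m}^{-1}B_{0,m}}$.
By \eqref{eq:contract}, $R_{n,m}^{-1}\to0$ as $m\to\infty$ for each $n$.

\begin{lemma}\label{lem:pairs}
Let $L$ be a spectrum of an admissible pair $(R,B)$.

{\rm(i)} The points of $B$ are distinct modulo $R\Z^d$, and those of $L$ are distinct modulo $R^T\Z^d$.

{\rm(ii)} Translating $L$ by an integer vector, or changing its points modulo $R^T\Z^d$, gives another spectrum of $(R,B)$.

{\rm(iii)} The sum defining $B_{n,m}$ is direct and $(R_{n,m},B_{n,m})$ is admissible.
If $n<r<m$, $\Lambda$ is a spectrum of $(R_{n,r},B_{n,r})$, and $L_\lambda$ is a spectrum of $(R_{r,m},B_{r,m})$ for each $\lambda\in\Lambda$, then $\bigcup_{\lambda\in\Lambda}(\lambda+R_{n,r}^TL_\lambda)$ is a spectrum of $(R_{n,m},B_{n,m})$.
\end{lemma}

\begin{proof}
Parts (i) and (ii) hold because $L$ is a spectrum exactly when the matrix $(\#B)^{-1/2}\big(e_\ell(R^{-1}b)\big)_{b,\ell}$ is unitary.
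By (i), the sum in (iii) is direct and the union is disjoint.
With $x_\lambda=R_{n,r}^{-T}(\xi+\lambda)$ we have
$$M_{B_{n,m}}\big(R_{n,m}^{-T}(\xi+\lambda+R_{n,r}^T\ell)\big)=M_{B_{n,r}}(x_\lambda)\,M_{B_{r,m}}\big(R_{r,m}^{-T}(x_\lambda+\ell)\big).$$
Sum the squared moduli over $\ell\in L_\lambda$ and then over $\lambda$, and apply Theorem \ref{thm:Q}.
Admissibility follows by induction on $m-n$.
\end{proof}

For $\tau\in\mcal P(\R^d)$ let $\tau^\#=\sum_{c\in\Z^d}\tau*\delta_c$.
This measure is $\Z^d$-invariant and gives mass one to $[0,1)^d$.
The \emph{weight function} of $\tau$ is $w_\tau=\mathrm d\tau/\mathrm d\tau^\#$.
We choose a nonnegative Borel version with $\sum_{c\in\Z^d}w_\tau(x+c)=1$ for every $x$.
For bounded or nonnegative Borel functions $f$,
\begin{equation}\label{eq:disint}
\int f\D\tau=\int\sum_{c\in\Z^d}w_\tau(x+c)f(x+c)\D\tau(x),
\end{equation}
since both sides equal the integral of the inner sum over $[0,1)^d$ against $\tau^\#$.

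The next lemma rests on the uniformity of spectral measures, which is due to Dutkay and Lai \cite{DL14}. We include the short argument.

\begin{lemma}\label{lem:singular}
Let $A\subset\Z^d$ be finite and $\tau\in\mcal P(\R^d)$.
If $\delta_A*\tau$ is spectral, then the measures $\tau*\delta_a$, $a\in A$, are mutually singular.
\end{lemma}

\begin{proof}
The density of $\delta_A*\tau$ with respect to $\tau^\#$ is $w=(\#A)^{-1}\sum_{a\in A}w_\tau(\cdot-a)$.
Let $c\in\Z^d$, and let $E$ be a bounded Borel set on which $w$ and $w(\cdot+c)$ are bounded away from zero.
In $L^2(\delta_A*\tau)$, the inner products of $1_E/w$ and of $1_{E+c}/w$ with any $e_\lambda$ have the same modulus.
By Parseval's identity,
$$\int_E\frac{\D\tau^\#(x)}{w(x)}=\int_E\frac{\D\tau^\#(x)}{w(x+c)}.$$
Hence, for $\tau^\#$-a.e.\ $x$, the nonzero values of $w$ on $x+\Z^d$ are all equal.

Fix such an $x$ and put $u(c)=w_\tau(x+c)$.
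The function $v(c)=\sum_{a\in A}u(c-a)$ is summable and takes a single nonzero value $\gamma$, so $v$ and $u$ have finite support.
Order $\Z^d$ lexicographically.
If $z$ were the least point with $u(z)\notin\gamma\Z$, we would have $v(z+\min A)\notin\gamma\Z$.
So $u$ takes values in $\gamma\Z$, and at most one term of $v(0)=\sum_aw_\tau(x-a)$ is nonzero.
Since $w_\tau(\cdot-a)$ is the density of $\tau*\delta_a$, the lemma follows.
\end{proof}

\section{The multiplicity of an infinite convolution}\label{sec:mult}

Fix an infinite convolution.
Let $b_1,b_2,\dots$ be independent, with $b_k$ uniform on $B_k$.
By L\'evy's theorem on series of independent vectors, $X_n=\sum_{k>n}R_{n,k}^{-1}b_k$ converges almost surely, and its law is $\nu_{>n}$.
Let $w_n$ be the weight function of $\nu_{>n}$, and put
$$W_n=w_n(X_n),\qquad F_n=\{c\in\Z^d:w_n(X_n+c)>0\}.$$
When $n<m$ are given, we abbreviate $R=R_{n,m}$ and $B=B_{n,m}$, and write
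$$Z=RX_n=b+X_m,$$
where $b$ is uniform on $B$ and independent of $X_m$. We also put
$$G(z)=\sum_{b'\in B}w_m(z-b'),\qquad G^\#(z)=\sum_{b'\in B+R\Z^d}w_m(z-b'),$$
so that $0\le G\le G^\#\le1$.

\begin{lemma}\label{lem:key}
{\rm(i)} For $n<m$ we have $W_m\le W_nG^\#(Z)\le W_n$ almost surely.

{\rm(ii)} For all $n\ge0$ and $y\in\Z^d$,
$$\lim_{m\to\infty}\EE\big|G(Z+y)-W_nG^\#(Z+y)\big|=0.$$
\end{lemma}

\begin{proof}
The images of $\nu_{>n}$ and $\nu_{>n}^\#$ under $R$ have densities $G/\#B$ and $G^\#/\#B$ with respect to $\nu_{>m}^\#$; the second statement uses Lemma \ref{lem:pairs}(i). Therefore
\begin{equation}\label{eq:G}
G(z)=w_n(R^{-1}z)\,G^\#(z)\qquad\text{for $\nu_{>m}^\#$-a.e. }z .
\end{equation}
The law of $Z+y$ has density $G(\cdot-y)/\#B$, so \eqref{eq:G} holds almost surely at $z=Z+y$.
Taking $y=0$ and using $G(Z)\ge w_m(Z-b)=W_m$ gives (i).

By \eqref{eq:G}, the expectation in (ii) equals
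\begin{equation}\label{eq:cont}
\EE\Big[G^\#(Z+y)\,\big|w_n(X_n+R^{-1}y)-w_n(X_n)\big|\Big].
\end{equation}
For a Borel function $f\ge0$ we have $\EE f(X_n)\le\int f\D\nu_{>n}^\#$ and, since $G\le1$,
$$\EE\big[G^\#(Z+y)f(X_n+R^{-1}y)\big]=\int f(R^{-1}z)\frac{G^\#(z)G(z-y)}{\#B}\D\nu_{>m}^\#(z)\le\int f\D\nu_{>n}^\# .$$
Hence, for any continuous $u$ of compact support, \eqref{eq:cont} is at most
$$2\int|w_n-u|\D\nu_{>n}^\#+\sup_x|u(x+R^{-1}y)-u(x)| .$$
The second term tends to zero as $m\to\infty$, and the first can be made arbitrarily small.
\end{proof}

In the rest of this section we assume that a tail limit exists.

\begin{proposition}\label{prop:K}
There is an integer $K\ge1$ such that $W_n\downarrow1/K$ almost surely.
Moreover, almost surely $w_n(X_n+c)\ge1/K$ for all $c\in F_n$, and $\PP(\#F_n=K)\to1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:key}(i) and Kolmogorov's zero-one law, $W_n$ decreases to a constant $\theta$.
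For $r\in\N$ and $t>0$,
$$\nu_{>n}\big([-r,r)^d\big)\le\PP(W_n>t)+t(2r)^d .$$
If $\theta=0$, the left side tends to zero for every $r$, and there is no tail limit. So $\theta>0$.

The set $\{0<w_n<\theta\}$ is null for $\nu_{>n}$, hence for $\nu_{>n}^\#$, and so are its integer translates.
Thus almost surely $w_n(X_n+c)\ge\theta$ for all $c\in F_n$, which gives $\#F_n\le1/\theta$.
By \eqref{eq:disint} with $f=1_{\{w_n>0\}}/w_n$, we have $\EE\,\#F_n=\EE(1/W_n)\to1/\theta$.
It follows that $K=1/\theta$ is an integer and that $\PP(\#F_n=K)\to1$.
\end{proof}

We call $K$ the \emph{multiplicity}.
Observe that $0\in F_n$ almost surely, and that $w_n=1/K$ on $X_n+F_n$ whenever $\#F_n=K$.
For $y\in\Z^d$ define
$$\ep_{n,m}(y)=\PP\big(b+y\in(B+R\Z^d)\setminus B\big),\qquad \Delta_{n,m}(y)=\PP\big(b+y\notin B+R\Z^d\big).$$

\begin{corollary}\label{cor:K1}
If $K=1$, then
\begin{equation}\label{eq:C}
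\lim_{m\to\infty}\ep_{n,m}(y)=0\qquad\text{for all }n\ge0\text{ and }y\in\Z^d .
\end{equation}
\end{corollary}

\begin{proof}
Here $W_n=1$ and $F_m=\{0\}$. So $G(Z+y)=1_B(b+y)$ and $G^\#(Z+y)=1_{B+R\Z^d}(b+y)$, and Lemma \ref{lem:key}(ii) applies.
\end{proof}

We write $F\oplus C=\Z^d$ if each point of $\Z^d$ is the sum of a point of $F$ and a point of $C$ in exactly one way.
The next proof shows that $B_{n,m}$ looks locally like a tiling complement of $F_m$.
The appearance of fibres with equal weights and a common transversal is analogous to Friedman's weight argument for the road coloring problem \cite{Friedman}.

\begin{proposition}\label{prop:tiling}
For every tail limit $\nu$ there is a nonempty family $\mcal F$ of $K$-point subsets of $\Z^d$ with the following properties.

{\rm(i)} If $M_F(\xi)=0$ for all $F\in\mcal F$, then $\xi\in\mcal Z(\nu)$.

{\rm(ii)} There is a set $C$ such that $F\oplus C=\Z^d$ for all $F\in\mcal F$.
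\end{proposition}

\begin{proof}
Let $\nu_{>m}\to\nu$ along an infinite set $J\subset\N$.
For any ball $E$, \eqref{eq:disint} and Proposition \ref{prop:K} give $\PP(X_m+F_m\not\subset E)\le K\nu_{>m}(\R^d\setminus E)$.
Since $0\in F_m$, the laws of $F_m$, $m\in J$, are tight on the countable set of finite subsets of $\Z^d$.
After shrinking $J$ they converge to a probability distribution.
Let $\mcal F$ be the set of its atoms.
Every $F\in\mcal F$ has $K$ points, and $\PP(F_m\notin\mcal F)\to0$ along $J$.

If $\xi$ is as in (i) and $k\in\Z^d$, then by \eqref{eq:disint}
$$|\wh\nu_{>m}(\xi+k)|\le\EE\Big|\sum_cw_m(X_m+c)e^{-2\pi ic\cdot\xi}\Big|\le\PP(F_m\notin\mcal F).$$
This proves (i).

For (ii), let $H$ be the group generated by the union of the sets in $\mcal F$, and put $\eta_n=\EE W_n-1/K$, so that $\eta_n\to0$.
Call a nonnegative array $a_{n,m}$ \emph{negligible} if $\lim_{n\to\infty}\limsup_{m\in J}a_{n,m}=0$.
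Let $F\in\mcal F$. The event $\{F_m=F\}$ is independent of $b$, and its probability has a positive limit along $J$. On this event,
\begin{align}
KG(Z+y)&=\#\{f\in F:b+y-f\in B\},\label{eq:count1}\\
K\big(1-G^\#(Z+y)\big)&=\#\{f\in F:b+y-f\notin B+R\Z^d\}.\label{eq:count2}
\end{align}
Lemma \ref{lem:key}(i) gives $1-G^\#(Z)\le1-1/(KW_n)\le K(W_n-1/K)$.
So \eqref{eq:count2} with $y=0$ yields
$$\PP(F_m=F)\,\Delta_{n,m}(-f)\le K^2\eta_n\qquad(f\in F).$$
Now $2\#B\cdot\Delta_{n,m}(y)$ is the size of the symmetric difference of $B$ and $B+y$ in $\Z^d/R\Z^d$.
Thus $\Delta_{n,m}$ is even and subadditive, and $\Delta_{n,m}(y)$ is negligible for every $y\in H$.

Let $F\in\mcal F$ and $y\in H$. At the point $Z+y$ we have
$$|G-1/K|\le|G-W_nG^\#|+(1-G^\#)+(W_n-1/K).$$
Integrating over $\{F_m=F\}$ and using \eqref{eq:count1} and \eqref{eq:count2}, we get
\begin{multline*}
\frac{\PP(F_m=F)}{K}\,\PP\big(\#\{f\in F:y-f\in B-b\}\ne1\big)\\
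\le\EE\big|G(Z+y)-W_nG^\#(Z+y)\big|+\sum_{f\in F}\Delta_{n,m}(y-f)+\eta_n .
\end{multline*}
The right side is negligible, by Lemma \ref{lem:key}(ii) and the preceding paragraph.
Consequently any finitely many of the conditions
$$\#\{f\in F:y-f\in C_0\}=1\qquad(F\in\mcal F,\ y\in H)$$
hold for some set of the form $C_0=(B_{n,m}-b)\cap H$.
By compactness of $\{0,1\}^H$, one set $C_0\subset H$ satisfies them all.
Adding to $C_0$ a set of coset representatives of $H$ in $\Z^d$ gives $C$.
\end{proof}

\section{The integral periodic zero set}\label{sec:zero}

We now pass from tilings to zeros of prime power order.
For $d=1$, tilings are periodic and the next proposition follows from the argument of Coven and Meyerowitz \cite{CM}.
For general $d$ we use Tijdeman's dilation argument \cite{Tijdeman} together with spectral measures, following Bhattacharya \cite{Bhattacharya}; see also \cite{GT,MSS}.

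\begin{proposition}\label{prop:cyclotomic}
Let $\mcal F$ be a nonempty family of $K$-point subsets of $\Z^d$, and suppose that $F\oplus C=\Z^d$ for one set $C$ and all $F\in\mcal F$.
For every prime $p\mid K$ there is $\zeta\in\Z[1/p]^d$ such that $M_F(j\zeta)=0$ for all $F\in\mcal F$ and all integers $j$ with $p\nmid j$.
\end{proposition}

\begin{proof}
The sets $C$ with this property form a nonempty compact translation-invariant subset of $\{0,1\}^{\Z^d}$, which carries an invariant probability measure.
Under it, $u_v=1_C(-v)$ is a stationary process with $\sum_{f\in F}u_{v+f}=1$. In particular $\EE u_v=1/K$.

We claim that for every positive integer $r$ coprime to $K$, almost surely
\begin{equation}\label{eq:dilate}
\sum_{f\in F}u_{v+rf}=1\qquad(v\in\Z^d,\ F\in\mcal F).
\end{equation}
Suppose this holds for $r$, and let $\ell\nmid K$ be prime. Then
$$\sum_{f\in F}u_{v+\ell rf}\equiv\sum_{f_1,\dots,f_\ell\in F}u_{v+r(f_1+\dots+f_\ell)}=K^{\ell-1}\equiv1\pmod\ell .$$
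So the left side is at least $1$. Its mean is $1$, so it equals $1$ almost surely. The claim follows by induction.

By the Herglotz--Bochner theorem there is a finite positive measure $\sigma$ on $\T^d$ with
\begin{equation}\label{eq:herglotz}
\EE\Big|\sum_va_v\Big(u_v-\frac1K\Big)\Big|^2=\int\Big|\sum_va_ve^{-2\pi iv\cdot\xi}\Big|^2\D\sigma(\xi)
\end{equation}
for all finitely supported $(a_v)$. By \eqref{eq:dilate}, $\sigma$ is concentrated on
$$Y=\{\xi\in\T^d:M_F((1+Kj)\xi)=0\text{ for all }F\in\mcal F\text{ and integers }j\ge0\}.$$
The ring of Laurent polynomials is Noetherian, so a finite subfamily $\mcal F_0\subset\mcal F$ defines the same set $Y$.
Let $V=\bigcup_{F\in\mcal F_0}(F-F)$, let $q$ be the largest power of $p$ dividing $K$, and put
$$\Theta(\xi)=\prod_{v\in V}\sum_{s=0}^{K/q-1}e^{-2\pi isq\,v\cdot\xi}=\sum_va_ve^{-2\pi iv\cdot\xi}.$$
The $a_v$ are integers, and their sum $(K/q)^{\#V}$ is not divisible by $p$.
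Hence $\sum_va_v(u_v-1/K)$ is never zero.
By \eqref{eq:herglotz} there is $\xi\in Y$ with $\Theta(\xi)\ne0$. For this $\xi$,
\begin{equation}\label{eq:ppart}
v\in V\text{ and }Kv\cdot\xi\in\Z\quad\Longrightarrow\quad qv\cdot\xi\in\Z .
\end{equation}

Let $H_0=\{v\in\Z^d:qv\cdot\xi\in\Z\}$.
The homomorphism $v\mapsto v\cdot\xi$ from $H_0$ to the divisible group $\Z[1/p]/\Z$ extends to $\Z^d$.
So there is $\zeta\in\Z[1/p]^d$ with $v\cdot\zeta\equiv v\cdot\xi\pmod1$ for $v\in H_0$.
Split $F\in\mcal F_0$ into classes modulo $H_0$.
By \eqref{eq:ppart}, these are the level sets of $f\mapsto e^{-2\pi iKf\cdot\xi}$.
Since $\sum_{f\in F}e^{-2\pi if\cdot\xi}(e^{-2\pi iKf\cdot\xi})^j=0$ for all $j\ge0$, Vandermonde's determinant shows that $e^{-2\pi if\cdot\xi}$ sums to zero over each class.
On a class, $(1+Kj)f\cdot\zeta-f\cdot\xi$ is constant modulo $1$.
Therefore $M_F((1+Kj)\zeta)=0$ for all $F\in\mcal F_0$ and $j\ge0$, that is, $\zeta\in Y$.

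In particular $M_F(\zeta)=0$ for all $F\in\mcal F$.
If $p\nmid j$, then $M_F(j\zeta)$ is a Galois conjugate of $M_F(\zeta)$, so it also vanishes.
\end{proof}

Propositions \ref{prop:tiling} and \ref{prop:cyclotomic} together give the following.

\begin{theorem}\label{thm:primes}
Every prime divisor of the multiplicity belongs to $\Pi(\nu)$ for every tail limit $\nu$.
\end{theorem}

\section{Spectrality of infinite convolutions}\label{sec:spec}

For $n<m$, with $R=R_{n,m}$ and $B=B_{n,m}$, define a positive operator on $C(\T^d)$ by
$$\mcal T_{n,m}f(\xi)=\frac{\#B}{|\det R|}\sum_{x\in\T^d:\,R^Tx=\xi}|M_B(x)|^2f(x).$$
This is the transfer operator familiar from refinement equations \cite{LagWang}.
The average of $e_z$ over the preimages of $\xi$ is $e_c(\xi)$ if $z=Rc$ with $c\in\Z^d$, and it is zero for other $z\in\Z^d$. Hence
\begin{equation}\label{eq:T}
\mcal T_{n,m}e_y=\frac1{\#B}\sum_{\substack{b,b'\in B,\ c\in\Z^d\\ b+y=b'+Rc}}e_c\qquad(y\in\Z^d).
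\end{equation}
Each $b$ contributes at most one term.
So $\mcal T_{n,m}1=1$, the Fourier coefficients of $\mcal T_{n,m}e_y$ are nonnegative with sum at most $1$, and those at nonzero frequencies have sum $\ep_{n,m}(y)$.

\begin{lemma}\label{lem:kappa}
Suppose that \eqref{eq:C} holds and that $\nu_{>m}\to\nu$ weakly along an infinite set $J$.
There is $\kappa\in(0,1)$ with the following property.
For every $n\ge0$ and $\xi\in\R^d$, and all sufficiently large $m\in J$, the pair $(R_{n,m},B_{n,m})$ has a spectrum $L$ with
$$\sum_{\ell\in L}|\wh\nu_{>n}(\xi+\ell)|^2\ge\kappa .$$
\end{lemma}

\begin{proof}
Let $\varphi(x)=\prod_{i=1}^d\max(1-|x_i|,0)$. Then $\wh\varphi\ge0$ and $\sum_{k\in\Z^d}\varphi(x+k)=1$. Put
$$\Psi_m(x)=\sum_{k\in\Z^d}\varphi(x+k)|\wh\nu_{>m}(x+k)|^2,$$
and define $\Psi$ in the same way from $\nu$. Then $\Psi_m\to\Psi$ uniformly along $J$.
The Fourier coefficients of the continuous periodic function $\Psi$ are
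$$a_y=\int_{\R^d}\varphi\,|\wh\nu|^2e_{-y}\D x=\iint\wh\varphi(y+s-t)\D\nu(s)\D\nu(t)\ge0 .$$
They are summable by Fej\'er's theorem, and $0<a_0\le1$. By \eqref{eq:T},
$$\mcal T_{n,m}\Psi_m(\xi)\ge a_0-\sum_ya_y\ep_{n,m}(y)-\|\Psi_m-\Psi\|_\infty .$$
By \eqref{eq:C} and dominated convergence, this is at least $\kappa=a_0/2$ for large $m\in J$.

Take any spectrum $L'$ of $(R,B)=(R_{n,m},B_{n,m})$. The average of
$$\sum_{\ell\in L'+t}\big(|M_B|^2\Psi_m\big)\big(R^{-T}(\xi+\ell)\big)$$
over $t\in\Z^d/R^T\Z^d$ is $\mcal T_{n,m}\Psi_m(\xi)$, so this sum is at least $\kappa$ for some $t$.
For each $x$ there is $k\in\Z^d$ with $|\wh\nu_{>m}(x+k)|^2\ge\Psi_m(x)$.
We may therefore change each $\ell\in L'+t$ modulo $R^T\Z^d$ so that $|\wh\nu_{>m}|^2\ge\Psi_m$ at $R^{-T}(\xi+\ell)$.
The resulting set $L$ is a spectrum by Lemma \ref{lem:pairs}(ii).
It satisfies the required bound because $\wh\nu_{>n}(\xi+\ell)=(M_B\wh\nu_{>m})(R^{-T}(\xi+\ell))$.
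\end{proof}

We combine these finite spectra along a tree, with a separate choice on each branch, as in the tree description of spectra in \cite{DHS}.

\begin{proposition}\label{prop:spectral}
If a tail limit exists and \eqref{eq:C} holds, then $\mu$ has a spectrum in $\Z^d$.
\end{proposition}

\begin{proof}
Write $Q_\Lambda(\xi)=\sum_{\lambda\in\Lambda}|\wh\mu(\xi+\lambda)|^2$.
Call $\Lambda\subset\Z^d$ a \emph{partial spectrum} if it is a spectrum of some $\mu_n$.
Its exponentials are then orthonormal in $L^2(\mu)$, so $Q_\Lambda\le1$.
We claim that for every partial spectrum $\Lambda$ and every $\xi$ there is a partial spectrum $\Lambda'\supset\Lambda$ with
\begin{equation}\label{eq:gain}
1-Q_{\Lambda'}(\xi)\le(1-\kappa/2)\big(1-Q_\Lambda(\xi)\big).
\end{equation}

We may assume that $Q=Q_\Lambda(\xi)<1$. Let $\Lambda$ be a spectrum of $\mu_n$, and choose $r>n$ with $\sum_{\lambda\in\Lambda}|\wh\mu_r(\xi+\lambda)|^2\le(1+Q)/2$.
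By Lemma \ref{lem:pairs}, $\Lambda$ extends to a spectrum $\Lambda_1\subset\Z^d$ of $\mu_r$, and then
$$\sum_{\lambda\in\Lambda_1\setminus\Lambda}|\wh\mu_r(\xi+\lambda)|^2\ge\frac{1-Q}2 .$$
Put $x_\lambda=R_{0,r}^{-T}(\xi+\lambda)$.
Lemma \ref{lem:kappa} gives one $m>r$ and, for each $\lambda\in\Lambda_1\setminus\Lambda$, a spectrum $L_\lambda$ of $(R_{r,m},B_{r,m})$ with $\sum_{\ell\in L_\lambda}|\wh\nu_{>r}(x_\lambda+\ell)|^2\ge\kappa$.
For $\lambda\in\Lambda$, let $L_\lambda$ be any spectrum of this pair containing $0$.
Then $\Lambda'=\bigcup_{\lambda\in\Lambda_1}(\lambda+R_{0,r}^TL_\lambda)$ is a partial spectrum containing $\Lambda$. Since
$$\wh\mu(\xi+\lambda+R_{0,r}^T\ell)=\wh\mu_r(\xi+\lambda)\,\wh\nu_{>r}(x_\lambda+\ell),$$
we get $Q_{\Lambda'}(\xi)\ge Q+\kappa(1-Q)/2$. This is \eqref{eq:gain}.

Apply the claim successively along a sequence in which each point of $\mathbb Q^d$ occurs infinitely often.
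The union $\Lambda$ of the resulting partial spectra gives an orthonormal system with $Q_\Lambda=1$ on $\mathbb Q^d$.
Now $Q_\Lambda(\xi)$ is the squared norm of the projection of $e_{-\xi}$ onto the closed span of this system, so it is continuous in $\xi$.
Theorem \ref{thm:Q} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:primes}, the multiplicity has no prime divisor, so $K=1$.
Apply Corollary \ref{cor:K1} and Proposition \ref{prop:spectral}.
\end{proof}

\section{Non-spectral infinite convolutions with prescribed tails}\label{sec:nonspec}

Fix a prime $p$.
Let $\Gamma\subset\Z^d$ be a subgroup of finite index and $\chi:\Gamma\to\Z/p\Z$ a surjective homomorphism.
A \emph{$\chi$-block} is a set $\{x(s):s\in\Z/p\Z\}\subset\R^d$ such that $x(s)-x(s')\in\Gamma$ and $\chi(x(s)-x(s'))=s-s'$ for all $s,s'$.

\begin{lemma}\label{lem:blocks}
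If $p\in\Pi(\tau)$, there are $\Gamma$ and $\chi$ as above such that $\tau$ is a weak limit of measures of the form $\frac1r\sum_{i=0}^{r-1}\delta_{A_i}$, where the $A_i$ are $\chi$-blocks.
\end{lemma}

\begin{proof}
Let $\xi$ be as in the definition of $\Pi(\tau)$, and let $q$ be its order in $\T^d$.
This is a power of $p$, and $q>1$ since $0\notin\mcal Z(\tau)$. Put
$$\Gamma=\{c\in\Z^d:p\,c\cdot\xi\in\Z\},\qquad\chi(c)=p\,c\cdot\xi\bmod p .$$
The map $\chi$ is surjective because $c\mapsto q\,c\cdot\xi$ maps $\Z^d$ onto $\Z/q\Z$.
For $p\nmid j$, consider the periodic function $S_j(x)=\sum_cw_\tau(x+c)e_{-j\xi}(x+c)$.
By \eqref{eq:disint}, $\int S_je_{-k}\D\tau=\wh\tau(j\xi+k)=0$ for all $k\in\Z^d$.
Uniqueness of Fourier coefficients on $\T^d$ gives $S_j=0$ $\tau$-a.e.

Thus, for $\tau$-a.e.\ $x$, the function
$$s\mapsto\sum_{c:\ q\,c\cdot\xi\equiv s\ (\mathrm{mod}\ q)}w_\tau(x+c)$$
on $\Z/q\Z$ has Fourier transform supported on the multiples of $p$, so it has period $q/p$.
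This says that the probability measure $\sum_cw_\tau(x+c)\delta_{x+c}$ gives equal mass to the $p$ cosets of $\ker\chi$ inside any coset of $\Gamma$.
It is therefore a countable convex combination of uniform measures on $\chi$-blocks: choose a coset of $\Gamma$ according to its mass, and then choose independently one point from each of its $p$ parts according to the conditional measures.

By \eqref{eq:disint}, $\int f\D\tau\le\sup_A\int f\D\delta_A$ for all real bounded continuous $f$, where $A$ runs over the $\chi$-blocks.
By the Hahn--Banach theorem, $\tau$ lies in the weakly closed convex hull of the measures $\delta_A$.
Finally, approximate the convex weights by rational numbers.
\end{proof}

When $\tau_k=\delta_{\{0,1\}}$, the digit sets below have the same form as those of \cite[Theorem 1.13]{DLYY}, where a different range of parameters is shown to give spectral measures.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
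\textbf{Step 1: the pairs.}
For each $k\ge1$, Lemma \ref{lem:blocks} gives $\Gamma_k$, $\chi_k$ and $\chi_k$-blocks $\{x_k(i,s):s\in\Z/p\Z\}$, $0\le i<r_k$, such that the average $\tau_k'$ of their uniform measures satisfies $\rho(\tau_k',\tau_k)\le1/k$.
Put $h_k=1+\max_{i,s}|x_k(i,s)|$.

Fix $k$ and a basis $u_1,\dots,u_d$ of $\Gamma_{k+1}$. Let
$$D_k=\{l_1u_1+\dots+l_du_d:l_1,\dots,l_d\in\{0,1,\dots,t_k-1\}\}.$$
Here $t_k$ is a multiple of $p$, chosen so large that all but a proportion $2^{-k-1}$ of the points $j\in D_k$ satisfy
\begin{equation}\label{eq:interior}
j-c\in D_k\qquad\text{for all }c\in\Gamma_{k+1}\text{ with }|c|\le2h_{k+1}.
\end{equation}
Let $N_k\ge2kh_{k+1}$ be a multiple of $r_kt_k[\Z^d:\Gamma_{k+1}]$.
For $0\le i<r_k$, let $a_i$ be a point of $it_ku_1+r_kt_k\Gamma_{k+1}$ nearest to $N_kx_k(i,0)$.
Let $B_k$ consist of the points
$$\beta_k(i,j)=a_i+j+N_k\big(x_k(i,-\chi_{k+1}(j))-x_k(i,0)\big),\qquad0\le i<r_k,\ j\in D_k .$$
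By taking $N_k$ large we ensure that
\begin{equation}\label{eq:close}
\big|N_k^{-1}\beta_k(i,j)-x_k(i,-\chi_{k+1}(j))\big|\le1/k .
\end{equation}

Let $\Gamma'$ be the lattice spanned by $r_kt_ku_1,t_ku_2,\dots,t_ku_d$. It contains $N_k\Z^d$, and $\beta_k(i,j)\equiv it_ku_1+j\pmod{\Gamma'}$.
So the $\beta_k(i,j)$ form a complete set of representatives of $\Gamma_{k+1}/\Gamma'$.
Each character of this group extends to $\Z^d/N_k\Z^d$, and hence has the form $b\mapsto e_\ell(b/N_k)$ with $\ell\in\Z^d$.
Thus $(N_kI,B_k)$ is admissible.

\textbf{Step 2: the tails.}
Choose the pairs $(i_k,j_k)$ independently and uniformly. Put $b_k=\beta_k(i_k,j_k)$ and $s_k=-\chi_{k+1}(j_k)$.
Since $p\mid t_k$, the variable $s_k$ is uniform on $\Z/p\Z$, and $x_k(i_k,s_k)$ has law $\tau_k'$.
We have $|b_k|/N_k\le h_k$ and $2h_{k+1}/N_k\le1/k\le h_k$.
Induction on the number of terms gives
$$\sum_{l\ge k}\frac{|b_l|}{N_k\cdots N_l}\le2h_k .$$
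So the infinite convolution $\sigma$ generated by these pairs exists and has compact support.
With $X_n$ as in Section \ref{sec:mult}, \eqref{eq:close} gives $|X_{k-1}-x_k(i_k,s_k)|\le2/k$.
Hence the law of $X_{k-1}$ is within $3/k$ of $\tau_k$.

\textbf{Step 3: an overlap.}
For $k\ge1$ put
$$c_{k-1}=x_k(i_k,s_k+1)-x_k(i_k,s_k).$$
Then $c_{k-1}\in\Gamma_k$, $\chi_k(c_{k-1})=1$ and $|c_{k-1}|\le2h_k$.
Let $j_k'\in D_k$ be congruent to $j_k-c_k$ modulo $t_k\Gamma_{k+1}$, and put $b_k'=\beta_k(i_k,j_k')$.
The variables $(i_l,j_l)_{l>k}$ determine $c_k$ and $(b_l')_{l>k}$, and conditionally on them $b_k'$ is uniform on $B_k$.
So the $b_k'$ are independent and uniform, and $X_0'=\sum_kb_k'/(N_1\cdots N_k)$ has law $\sigma$.

By \eqref{eq:interior}, with probability at least $1/2$ we have $j_k'=j_k-c_k$ for all $k$.
On this event $-\chi_{k+1}(j_k')=s_k+1$, and so
$$b_k'-b_k=N_kc_{k-1}-c_k\qquad(k\ge1).$$
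Since $|c_k|/N_k\le1/k$, the series telescopes to $X_0'-X_0=c_0$.
The vector $c_0$ is nonzero and takes finitely many values.
Hence there is $c\in\Z^d\setminus\{0\}$ such that $\sigma$ and $\sigma*\delta_c$ are not mutually singular.

Let $N_0$ be twice the greatest common divisor of the coordinates of $c$.
There is $\ell\in\Z^d$ with $\ell\cdot c=N_0/2$, so $(N_0I,\{0,c\})$ is admissible.
Place this pair in front of the sequence.
The new infinite convolution is a dilate of $\delta_{\{0,c\}}*\sigma$, which is not spectral by Lemma \ref{lem:singular}.
For $n\ge1$, its tail $\nu_{>n}$ is the law of $X_{n-1}$, which is within $3/n$ of $\tau_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Theorem \ref{thm:main} gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial.
If (iii) fails, apply Theorem \ref{thm:sharp} to a sequence $\{\tau_n\}$ in $\Phi$ in which each member of a countable dense subset of $\Phi$ occurs infinitely often. This shows that (ii) fails.
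\end{proof}

\section{Spectrality of random convolutions}\label{sec:random}

In this section $d=1$, condition \eqref{eq:bounded} holds, and we write $N_{n,m}$ for $R_{n,m}$.
Subtracting from each $B_k$ one of its elements translates $\mu$, and preserves admissibility, \eqref{eq:bounded} and $g_k$.
So we assume that $0\in B_k$ for all $k$.
By \eqref{eq:bounded} there is an integer $h$ such that all the sets $N_{n,m}^{-1}B_{n,m}$, and the supports of all tails, lie in $[-h,h]$.
In particular tail limits exist.

The next proposition is a non-stationary form of Cohen's cycle criterion, for which see \cite{LagWang}.
The device of counting preimages comes from \cite[Theorem 5.4]{DHL} and \cite[Theorem 1.3]{LMW}.
We apply it to near-extrema of trigonometric polynomials instead of zeros.

\begin{proposition}\label{prop:rigid}
If \eqref{eq:C} fails, then $\#B_k=|N_k|$ for all large $k$, and some integer greater than $1$ divides $g_k$ for all large $k$.
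\end{proposition}

\begin{proof}
Write $\mcal T_k=\mcal T_{k-1,k}$, so that $\mcal T_{n,m}=\mcal T_{n+1}\cdots\mcal T_m$ and
$$\mcal T_kf(\xi)=\sum_{x\in\T:\,N_kx=\xi}\pi_k(x)f(x),\qquad\pi_k(x)=\frac{\#B_k}{|N_k|}|M_{B_k}(x)|^2 .$$
The weights in this sum add up to $1$. Moreover,
\begin{equation}\label{eq:one}
\pi_k(x)=1\quad\Longleftrightarrow\quad\#B_k=|N_k|\text{ and }g_kx=0\text{ in }\T .
\end{equation}

Choose $n_0$, $y$ and $m_j\to\infty$ with $\inf_j\ep_{n_0,m_j}(y)>0$.
By \eqref{eq:T}, $\mcal T_{n,m}(\operatorname{Re}e_y)$ is a real trigonometric polynomial of degree at most $D=2h+|y|$, whose coefficients are nonnegative with sum at most $1$.
After passing to a diagonal subsequence, $V_n=\lim_j\mcal T_{n,m_j}(\operatorname{Re}e_y)$ exists for every $n$.
These polynomials have the same properties, they satisfy $V_{n-1}=\mcal T_nV_n$, and $V_{n_0}$ is not constant.

\textbf{Step 1: only finitely many different pairs occur.}
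Let $s_n=\sum_{c\ne0}\wh V_n(c)$. Then $s_{n_0}>0$, $s_n\le1$, and
$$s_{n-1}=\sum_{0<|c|\le D}\wh V_n(c)\,\ep_{n-1,n}(c)\le s_n .$$
Suppose that $|N_n|>D\cdot\#B_n$ and $0<|c|\le D$.
The order of $c$ in $\Z/N_n\Z$ exceeds $\#B_n$, so $B_n+c\not\equiv B_n\pmod{N_n}$ and $\ep_{n-1,n}(c)\le1-1/\#B_n$.
For such $n$ we get $s_{n-1}\le(1-1/\#B_n)s_n$.
Since $\#B_n$ is bounded, this happens only finitely often.
Thus $\{N_n\}$ is bounded, and by \eqref{eq:bounded} only finitely many pairs occur.
By \eqref{eq:one}, all points at which some $\pi_k$ equals $1$ lie in one finite subgroup $S\subset\T$.

\textbf{Step 2: two paths of weight one.}
Since $\mcal T_n$ is an averaging operator, $\max V_n$ increases to a limit $\alpha$ and $\min V_n$ decreases to a limit $\beta<\alpha$.
Every subsequential limit of $\{V_n\}$ has maximum $\alpha$, minimum $\beta$ and degree at most $D$, so it equals $\alpha$ at no more than $2D$ points.
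Let $r$ be the largest number of such points among all subsequential limits.
Call $E\subset\T$ \emph{$n$-rigid} if for each $\xi\in E$ there is $x$ with $N_nx=\xi$ and $\pi_n(x)=1$.
A rigid set is contained in $S$.

We claim that if $\#E=r$, $n_j\to\infty$ and $V_{n_j-1}\to\alpha$ on $E$, then $E$ is $n_j$-rigid for some $j$.
To see this, pass to a subsequence along which $(N_{n_j},B_{n_j})$ is a fixed pair $(N,B)$, with weight function $\pi$, and $V_{n_j}\to V$. Then
$$\sum_{Nx=\xi}\pi(x)V(x)=\alpha=\max V\qquad(\xi\in E).$$
So $V=\alpha$ at every preimage of $E$ of positive weight, and there are at most $r$ such preimages.
Each of the $r$ points of $E$ has at least one, hence exactly one, and its weight is $1$. This proves the claim.

Since $S$ has finitely many subsets, the claim gives $n_1$ and $\gamma\in(\frac{\alpha+\beta}2,\alpha)$ such that
$$n>n_1,\quad E\subset S,\quad\#E=r,\quad V_{n-1}>\gamma\text{ on }E\quad\Longrightarrow\quad E\text{ is $n$-rigid}.$$
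Some $n$ and $E$ satisfy the left side: take for $E$ the set of maximum points of a subsequential limit that has $r$ of them, which lies in $S$ by the claim.
The preimages of weight one then form an $r$-point subset of $S$, on which $V_n$ takes the same values as $V_{n-1}$ takes on $E$.
So the implication can be iterated.
We obtain points $x_n$, for all large $n$, with
$$N_nx_n=x_{n-1},\qquad\pi_n(x_n)=1,\qquad V_n(x_n)>\frac{\alpha+\beta}2 .$$
The same argument applied to $-V_n$ gives points $x_n'$ with the first two properties and with $V_n(x_n')<\frac{\alpha+\beta}2$.

Put $z_n=x_n-x_n'\ne0$. By \eqref{eq:one} there is $n_2$ such that $\#B_n=|N_n|$ and $g_nz_n=0$ for all $n\ge n_2$.
Since $z_{n_2}$ is a multiple of $z_n$, the order of $z_{n_2}$ divides $g_n$ for all $n\ge n_2$.
\end{proof}

For the converse we use the group of local translations, see \cite{Fuglede,DJ}.
Suppose that $\mu$ has a spectrum $\Lambda$; after a translation, $0\in\Lambda$.
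Define unitary operators on $L^2(\mu)$ by $U_te_\lambda=e_\lambda(t)e_\lambda$ for $\lambda\in\Lambda$ and $t\in\R$.
If $\eta$ is a positive measure with $\eta\le\mu$ and $\eta*\delta_t\le\mu$, then
\begin{equation}\label{eq:local}
U_tf(x)=f(x+t)\qquad\text{for $\eta$-a.e. }x\qquad(f\in L^2(\mu)).
\end{equation}
Indeed, both sides are bounded linear maps from $L^2(\mu)$ to $L^2(\eta)$, and they agree on the basis.

For $b\in B_{0,m}$, let $\mu_{m,b}$ be $1/\#B_{0,m}$ times the law of $(b+X_m)/N_{0,m}$.
These measures have sum $\mu$, and they are mutually singular by Lemma \ref{lem:singular}.
We may therefore define $f_m\in L^2(\mu)$ by
$$f_m(x)=N_{0,m}x-b-\EE X_m\qquad\text{for $\mu_{m,b}$-a.e. }x .$$
Thus $f_m(X_0)=X_m-\EE X_m$ and $|f_m|\le2h$.

\begin{lemma}\label{lem:invariant}
Suppose that $\mu$ is spectral. If $n\ge1$ and $N_{0,n}t$ is an integer multiple of $\gcd(B_{0,n})$, then $\|U_tf_m-f_m\|\to0$ as $m\to\infty$.
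\end{lemma}

\begin{proof}
Let $\Lambda_m=\{\lambda\in\Lambda:\wh\nu_{>m}(\lambda/N_{0,m})=0\}$, and let $P_m$ be the orthogonal projection onto the closed span of $\{e_\lambda:\lambda\in\Lambda_m\}$.
It commutes with $U_t$, and it annihilates every function that is $\mu_{m,b}$-a.e.\ constant for each $b$.
If $\lambda\in\Lambda\setminus\Lambda_m$, then $\lambda=0$ or $\wh\mu_m(\lambda)=0$. In both cases
$$\la f_m,e_\lambda\ra=\wh\mu_m(\lambda)\,\EE\big[(X_m-\EE X_m)e^{-2\pi i\lambda X_m/N_{0,m}}\big]=0 .$$
Hence $P_mf_m=f_m$.

Next we show that
\begin{equation}\label{eq:proj}
\|P_m(uf_m)\|\to0\qquad\text{whenever }u\in L^2(\mu)\text{ and }\int u\D\mu=0 .
\end{equation}
The $f_m$ are uniformly bounded, so it suffices to treat $u=e_\lambda$ with $\lambda\in\Lambda\setminus\{0\}$.
Put $\epsilon=\lambda/N_{0,m}$. The function
$$e_\lambda e^{-2\pi i\epsilon f_m}=e_\lambda-2\pi i\epsilon\,e_\lambda f_m+O(\epsilon^2)$$
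is $\mu_{m,b}$-a.e.\ constant for each $b$, so $P_m$ annihilates it.
Also $P_me_\lambda=0$ for large $m$, because $|\wh\nu_{>m}(\epsilon)-1|\le2\pi h|\epsilon|$.
Thus $\|P_m(e_\lambda f_m)\|=O(|\epsilon|)$, which proves \eqref{eq:proj}.

The numbers $t$ with $\|U_tf_m-f_m\|\to0$ form a group. So we may assume that $t=b/N_{0,n}$ with $b\in B_{0,n}$.
Let $\eta=\mu_{n,0}$, so that $\eta*\delta_t=\mu_{n,b}$.
For $m>n$, this translation changes only the first $n$ digits, so $f_m(x+t)=f_m(x)$ for $\eta$-a.e.\ $x$.
By \eqref{eq:local}, $U_tf_m=f_m$ $\eta$-a.e.
By independence, $\int f_m^2\D\eta=\eta(\R)\|f_m\|^2$.
With $u=\mathrm d\eta/\mathrm d\mu-\eta(\R)$ we obtain
$$\eta(\R)\big(\|f_m\|^2-\la U_tf_m,f_m\ra\big)=\la U_tf_m,uf_m\ra=\la U_tf_m,P_m(uf_m)\ra .$$
This tends to zero by \eqref{eq:proj}. Since $U_t$ is unitary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
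(i) By Proposition \ref{prop:rigid}, condition \eqref{eq:C} holds, and Proposition \ref{prop:spectral} gives a spectrum in $\Z$.
For every $m$, the support of $\mu$ has Lebesgue measure at most $2h\prod_{k\le m}\#B_k/|N_k|$.
This tends to zero because $\#B_k$ is bounded and $\#B_k<|N_k|$ infinitely often.

(ii) Here $\{N_k\}$ and $\{g_k\}$ are bounded, so $g$ exists, and $g=\gcd\{g_k:k>n\}$.
For $k>n$, the set $B_k\subset g_k\Z$ is a complete residue system modulo $N_k$, so $\gcd(g_k,N_k)=1$.
It follows that $g^{-1}B_{n,m}$ is a complete residue system modulo $N_{n,m}$ for every $m>n$.
Taking $m$ large, we see that $\wh\nu_{>n}(j/g)=0$ for all nonzero integers $j$. Hence
\begin{equation}\label{eq:lebesgue}
\sum_{c\in g\Z}\nu_{>n}*\delta_c=g^{-1}\cdot\text{Lebesgue measure}.
\end{equation}
In particular $\nu_{>n}$ and $\mu$ are absolutely continuous.

Since $0\in B_k$ for all $k$, condition \eqref{eq:div} says that $B_{0,n}\subset g\Z$.
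Suppose that it holds. The pairs
$$(N_{0,n},g^{-1}B_{0,n}),\quad(N_{n+1},g^{-1}B_{n+1}),\quad(N_{n+2},g^{-1}B_{n+2}),\quad\dots$$
are admissible, as one sees by multiplying the original spectra by $g$.
They satisfy \eqref{eq:bounded} and generate the image of $\mu$ under $x\mapsto x/g$.
No integer greater than $1$ divides $g_k/g$ for all large $k$.
By Propositions \ref{prop:rigid} and \ref{prop:spectral}, this image has a spectrum in $\Z$. So $\mu$ has a spectrum in $g^{-1}\Z$.

Conversely, suppose that \eqref{eq:div} fails and that $\mu$ is spectral.
Put $G_m=\gcd(B_{0,m})$. For $m>n$ we have
$$G_m=\gcd(N_mG_{m-1},g_m)=\gcd(G_{m-1},g_m).$$
So for large $m$, $G_m=\gcd(G_n,g)$ is a proper divisor of $g$.
After increasing $n$, we may assume that $G_n$ is a proper divisor of $g$; formula \eqref{eq:lebesgue} remains valid.
By that formula,
$$\nu_{>n}\le\sum_{c\in G_n+g\Z}\nu_{>n}*\delta_{-c}.$$
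Hence there is $c\in G_n+g\Z$ such that $\nu_{>n}$ and $\nu_{>n}*\delta_{-c}$ are not mutually singular.
With $t=c/N_{0,n}$, this gives a nonzero positive measure $\eta$ with $\eta\le\mu_{n,0}$ and $\eta*\delta_t\le\mu_{n,0}$.

Let $m>n$. Since $\mu_{n,0}=\sum_{b\in B_{n,m}}\mu_{m,b}$ and $B_{n,m}\subset g\Z$, we have
$$f_m(x)\in N_{0,m}x-\EE X_m+g\Z\qquad\text{for $\mu_{n,0}$-a.e. }x.$$
By \eqref{eq:local}, $U_tf_m-f_m\in N_{n,m}c+g\Z$ holds $\eta$-a.e.
This set consists of nonzero integers, because $g\nmid c$ and $\gcd(g,N_{n,m})=1$.
So $\|U_tf_m-f_m\|^2\ge\eta(\R)$ for all $m>n$.
Since $G_n\mid c$, this contradicts Lemma \ref{lem:invariant}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:random}]
Part (i) is Theorem \ref{thm:line} for the sequence $\{(N_{\omega_k},B_{\omega_k})\}$.
For (ii), if $\#B_j=|N_j|$ and $g_j\nmid g_i$, then $\mu_\omega$ is not spectral for $\omega=ij^\infty$, by (i).
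If there are no such $i$ and $j$, then whenever $\#B_j=|N_j|$ for all $j\in I$, the number $g$ divides every $g_i$. So every $\mu_\omega$ is spectral, again by (i).
\end{proof}

\section{Examples}\label{sec:ex}

In the first example the only tail limit has both rational and irrational integral periodic zeros, so \cite[Theorem 1.1]{LMW} does not apply.

\begin{example}
Let $\nu=\frac17(2\delta_0+\delta_1+\delta_2+\delta_3+2\delta_4)$. Since
$$2+z+z^2+z^3+2z^4=(1-z+z^2)(2+3z+2z^2),$$
the set $\mcal Z(\nu)$ consists of $\pm\frac16+\Z$ and the solutions of $2\cos2\pi\xi=-\frac32$.
The latter are irrational, because $-\frac32$ is not an algebraic integer.
So $\Pi(\nu)=\emptyset$, and every infinite convolution with tail limit $\nu$ is spectral.

For a concrete family, take positive integers $t_k$ and $r_k$ with $r_k\to\infty$, and put
$$N_k=7t_kr_k,\qquad B_k=\{j+N_ka_k(j):0\le j<7t_k\},$$
where $a_k$ is any function taking the values $0,1,2,3,4$ in the proportions $2:1:1:1:2$.
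The pair $(N_k,B_k)$ has the spectrum $r_k\{0,1,\dots,7t_k-1\}$, and $\nu_{>n}\to\nu$.
Hence $\mu$ is spectral for every choice of the $a_k$ and every rate of growth of $t_k$ and $r_k$.
\end{example}

The next example shows that the order of the initial factors matters in Theorem \ref{thm:line}(ii).

\begin{example}
Let $(N_1,B_1)=(2,\{0,1\})$, $(N_2,B_2)=(2,\{0,3\})$ and $(N_3,B_3)=(6,\{0,3\})$.
By Corollary \ref{cor:random}, $\mu_\omega$ fails to be spectral exactly when $\omega$ ends in $12^\infty$.
Thus $\mu_{132^\infty}$ is spectral and $\mu_{312^\infty}$ is not.
\end{example}

Finally, both bounds in \eqref{eq:bounded} are needed for Theorem \ref{thm:line}(i).

\begin{example}\label{ex:sharp}
The admissible pairs $(10,\{0,3^k\})$, $k\ge1$, have bounded cardinalities.
They generate the Bernoulli convolution with ratio $3/10$.
This is not spectral, since by Dai's theorem \cite{Dai} a Bernoulli convolution is spectral only if its ratio is the reciprocal of an even integer.

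For the other bound, carry out the construction of Section \ref{sec:nonspec} with $d=1$, $p=2$ and $\tau_k=\delta_{\{0,1\}}$.
We may take $\Gamma_k=\Z$, the single block $\{0,1\}$, and $N_k>\#B_k$.
Then $|b/N_k|\le2$ for all $b\in B_k$, and the resulting measure is not spectral.
\end{example}

\end{document}
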